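\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\Ql}{\overline{\mathbf Q}_\ell}
\newcommand{\Zl}{\overline{\mathbf Z}_\ell}
\newcommand{\Fl}{\overline{\mathbf F}_\ell}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\rt}{\widetilde\rho}
\newcommand{\rl}{\mathbf r_\ell}
\newcommand{\K}{\mathbf K}
\newcommand{\cG}{\mathcal G}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fk}{\mathfrak k}

\title{Counting congruent cuspidal representations with a Brauer character}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be an inner form of $\GL_n$ over a non-Archimedean local field of
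residue characteristic $p$, and let $\ell\neq p$ be a prime. S\'echerre showed
that the number of inertial classes congruent to an $\ell$-adic cuspidal
representation of $G$ decides whether its reduction is irreducible and
supercuspidal. We give a short proof. Congruences are detected by one Brauer
character of a finite general linear group, and the congruent classes are the
free orbits of a cyclic group acting on a cyclic $\ell$-group. Their exact
number follows by a subtraction, which also corrects the known formula when
$\ell=2$. The accompanying lifting criteria and counting formula follow from the
same description.
\end{abstract}

\maketitle

\noindent 2020 Mathematics Subject Classification: 22E50

\noindent Keywords: cuspidal representations, congruences mod $\ell$,
Brauer characters, $\ell$-adic lifting

\section{Introduction and main results}

\subsection{}
Let $F$ be a non-Archimedean local field whose residue field has $q$ elements
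and characteristic $p$, and let $\ell\neq p$ be a prime. Vign\'eras
\cite[Proposition 2.3]{Vigl} found that one can tell whether an $\ell$-adic
cuspidal representation of $\GL_n(F)$ is supercuspidal modulo $\ell$ by counting
the representations congruent to it. Dat \cite[Proposition 2.3.2]{Dat} obtained
an analogue for division algebras. S\'echerre \cite{S} treated all inner forms,
and his criterion enters the proof that the Jacquet--Langlands correspondence
preserves congruences \cite{MSj}. The purpose of this note is to simplify the
proof of that criterion.

\subsection{}
Let $G=\GL_m(D)$, where $D$ is a central division $F$-algebra of reduced degree
$d$, and let $\rt$ be an integral $\ell$-adic cuspidal representation of $G$. By
\cite[Th\'eor\`eme 3.15]{MSt}, its reduction has the form
\begin{equation}\label{red}
\rl(\rt)=\rho+\rho\nu+\dots+\rho\nu^{a-1},\qquad a=a(\rt)\geq1,
\end{equation}
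with $\rho$ cuspidal and $\nu$ the absolute value of the reduced norm. One calls
$\rt$ \emph{$\ell$-supercuspidal} when $a=1$ and $\rho$ is supercuspidal.

Two inertial classes are \emph{congruent} when they contain integral
representations with the same reduction. Write $t(\rt)$ for the number of
cuspidal inertial classes of $G$ congruent to that of $\rt$. Write $n(\rt)$ for
the number of unramified characters fixing $\rt$ under twisting, and $c(\rt)$
for the $\ell$-part of $q^{n(\rt)}-1$. The main theorem of \cite{S} is the
following.

\begin{theo}\label{main}
The number $t(\rt)$ is finite and at most $c(\rt)$. It equals $c(\rt)$ if and
only if $\rt$ is $\ell$-supercuspidal.
\end{theo}

\subsection{}
Let $k(\rho)$ be the number of terms in the supercuspidal support of $\rho$
\cite{MSc}, and put $w(\rt)=a(\rt)k(\rho)$. The criterion has an exact form.

\begin{theo}\label{exact}
Write $t,w,c$ for $t(\rt),w(\rt),c(\rt)$. Then $w$ divides $n(\rt)$, and
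\[
tw=\begin{cases}
c&\text{if $w=1$,}\\
c-1&\text{if $w>1$ and $\ell\nmid w$,}\\
c-2&\text{if $\ell=2$, $w$ is even and $q^{n(\rt)/2}\equiv3\pmod 4$,}\\
c(\ell-1)/\ell&\text{otherwise.}
\end{cases}
\]
\end{theo}

\begin{rema}
This differs from the statement in \cite{S} in two necessary ways. First, the
cases are separated there by whether $\ell$ divides $t$, where the proof shows
that $w$ is meant. Secondly, the third line is missing there. For an example,
take $G=\GL_2(F)$ with $q=3$ and $\ell=2$. The three cuspidal inertial classes
of level $0$ are congruent to one another, so $t=3$, $w=2$ and $c=8$. Then
$tw=6$ is neither $c-1$ nor $c/2$.
\end{rema}

\subsection{}
The only earlier proof of Theorem \ref{main} known to us is that of \cite{S},
taken up in \cite{MSj}. It passes through conjugacy classes of types, types with
a prescribed normalizer, and the parametrizations of Green and of Dipper--James.
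It ends at a set of roots of unity of $\ell$-power order, whose size is then
found by M\"obius inversion. We end at the same set, and the idea of counting
there belongs to \cite{S}. The simplifications are these.
\begin{enumerate}
\item The comparisons of types and normalizers, and the degree computations, are
replaced by the evaluation of one Brauer character (Proposition \ref{key}).
\item The proof of Theorem \ref{main} invokes neither the Dipper--James
parametrization nor the classification of cuspidal representations by their
supercuspidal support. Green's character formula does the work. Supercuspidal
supports enter only afterwards, to identify an index with $w(\rt)$.
\item The subgroups of a cyclic $\ell$-group form a chain, so one subtraction
replaces M\"obius inversion.
\end{enumerate}
As in \cite{S}, the structure of cuspidal representations of $G$ is quoted from
\cite{MSt,MSc}, papers which themselves rely on the modular theory of finite
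groups. No result of \cite{S} or \cite{MSj} is used.

The functor $\K$ used below goes back to Schneider and Zink \cite{SZ}, and in
this setting is taken from \cite{MSt}. Galois orbits of characters also serve as
parameters in \cite{SS19,Dotto}. The statement of Lemma \ref{sc} is known
\cite[III.2]{Vigb}, and the averaging in its proof is a standard device of block
theory (compare \cite{BM}).

\subsection{}
The two lifting theorems of \cite{S} come out as a single statement. For an
$\ell$-modular cuspidal representation $\rho$, define $n(\rho)$ as above and let
$\varepsilon(\rho)$ be the order of $q^{n(\rho)}$ modulo $\ell$. Thus
$\varepsilon(\rho)=1$ means $\rho\nu\simeq\rho$. The integer $s(\rho)$ is
recalled in \S\ref{types}.

\begin{theo}\label{lift}
Let $\rho$ be an $\ell$-modular cuspidal representation of $G$, and let $a\geq1$
be such that $ak(\rho)>1$. Then $\rho$ occurs in the reduction of an integral
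$\ell$-adic cuspidal representation $\rt$ with $a(\rt)=a$ if and only if:
\begin{enumerate}
\item $a$ divides $s(\rho)$, and $s(\rho)/a$ is prime to $k(\rho)$;
\item the prime-to-$\ell$ part of $a$ is $\varepsilon(\rho)$.
\end{enumerate}
\end{theo}

\subsection{}
Finally, fix a divisor $w$ of $md$ and a rational number $j\geq0$. Consider the
cuspidal inertial classes of the groups $\GL_u(D)$, $u\mid m$, having normalized
level at most $j$ and invariant $w$. Let $\mathbf a_\ell(D,j,w)$ be their number
up to congruence. Let $\mathbf y_\ell(q,N,w)$ count the Galois orbits of
elements $y\in\overline{\mathbf F}{}_q^\times$ of order prime to $\ell$ such
that $w\deg y$ divides $N$ and, if $w>1$, the order of $q^{\deg y}$ modulo
$\ell$ is the prime-to-$\ell$ part of $w$.

\begin{theo}\label{count}
One has
\[
\mathbf a_\ell(D,j,w)=\sum_\Theta
\mathbf y_\ell\bigl(q^{f(\Theta)},\,md/\deg\Theta,\,w\bigr),
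\]
where $\Theta$ runs over the endo-classes of level at most $j$ and of degree
dividing $md/w$, and $f(\Theta)$ is the residue degree. In particular, the left
side depends on $m$ and $D$ only through $md$.
\end{theo}

This is the counting formula of \cite{S} with two adjustments. We count orbits
rather than elements, as the proof there does. We also drop the condition on the
order when $w=1$, as the case $G=F^\times$ already requires.

\section*{Notation and conventions}

Representations are smooth. They are $\ell$-adic or $\ell$-modular according as
the coefficient field is $\Ql$ or $\Fl$. Cuspidal representations are
irreducible by convention, and $\times$ denotes parabolic induction. We write
$N_{(\ell)}$ and $N_{(\ell')}$ for the $\ell$-part and the prime-to-$\ell$ part
of an integer $N$. An element of a finite group is $\ell$-regular if its order
is prime to $\ell$.

Every $\ell$-adic cuspidal inertial class has an integral member, and unramified
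$\ell$-modular characters lift to $\Zl$. By \eqref{red}, the classes of $\rt$
and $\rt'$ are therefore congruent exactly when $a(\rt)=a(\rt')$ and the factors
$\rho$, $\rho'$ are inertially equivalent.

\section{Background on cuspidal representations}

\subsection{}\label{types}
A maximal simple character of $G$ comes with a compact open subgroup $J$, a
normal open pro-$p$-subgroup $J^1$ of $J$, and finite fields $\fe\subseteq\fd$
containing the residue field of $F$, such that
\[
J/J^1\simeq\cG=\GL_{m'}(\fd).
\]
Choose an $\ell$-adic $\beta$-extension of it to $J$. Let $\kappa$ denote this
representation or its reduction, according to the coefficient field. For a
representation $\pi$ of $G$, put
\[
\K(\pi)=\mathrm{Hom}_{J^1}(\kappa,\pi),
\]
a representation of $\cG$. Since $J^1$ is a pro-$p$-group, $\K$ is exact and
commutes with reduction modulo $\ell$. It is unchanged by unramified twists.

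Every cuspidal representation $\pi$ satisfies $\K(\pi)\neq0$ for a suitable
simple character. We quote three facts about the cuspidal $\pi$ with
$\K(\pi)\neq0$.
\begin{itemize}
\item[(T1)] Over either field, $\K(\pi)$ is the sum of the distinct
$\Gal(\fd/\fe)$-conjugates of a cuspidal representation of $\cG$. This gives a
bijection from the inertial classes of such $\pi$ to the $\Gal(\fd/\fe)$-orbits
of cuspidal representations of $\cG$ \cite[\S3 and \S5]{MSt}.
\item[(T2)] Let $b$ be the length of $\K(\pi)$, and define $N$ by
$q^N=|\fe|^{m'b}$. Then $n(\pi)=N$ in the $\ell$-adic case and
$n(\pi)=N_{(\ell')}$ in the $\ell$-modular case \cite[\S3.4]{MSt}. By
definition, $s(\pi)=[\fd:\fe]/b$.
\item[(T3)] An $\ell$-modular $\pi$ is supercuspidal if and only if the
constituents of $\K(\pi)$ are \cite[Lemme 6.1 and Proposition 6.10]{MSc}.
\end{itemize}

\subsection{}\label{green}
Let $\fk$ be an extension of $\fd$ of degree $m'$, and embed $T=\fk^\times$ in
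$\cG$. Put
\[
\Gamma=\Gal(\fk/\fe),\qquad\Delta=\Gal(\fk/\fd),\qquad
X=\mathrm{Hom}(T,\Ql^\times).
\]
The group $X$ is cyclic, and the Frobenius generator of $\Gamma$ acts on it by
raising to the power $|\fe|$. Let $P$ be the Sylow $\ell$-subgroup of $X$. For
$x\in X$, write $[x]$ for its $\Gamma$-orbit and $\Gamma_x$, $\Delta_x$ for its
stabilizers. Call $x$ \emph{primitive} if $\Delta_x$ is trivial.

The letter $y$ always denotes the $\ell$-regular part of $x$, so that $x\in yP$.
As $y$ is a power of $x$, we have $\Gamma_x\subseteq\Gamma_y$.

Green \cite{Green} (see also \cite{DL}) attaches to every $x\in X$ a virtual
character $\chi_x$ of $\cG$. It vanishes at $g$ unless the semisimple part of
$g$ is conjugate to some $h\in T$, and then
\begin{equation}\label{formula}
\chi_x(g)=\alpha(g)\sum_{\delta\in\Delta}x^\delta(h).
\end{equation}
Here $\alpha(g)$ does not depend on $x$, and is nonzero for $g\in T$. The map
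$x\mapsto\chi_x$ is $\Gamma$-equivariant, and
$\langle\chi_x,\chi_{x'}\rangle$ is the number of $\delta\in\Delta$ with
$x^\delta=x'$. The cuspidal characters of $\cG$ are exactly the $\chi_x$ with $x$
primitive. Their degree is the prime-to-$p$ part of $|\cG|/|T|$, and their
reductions modulo $\ell$ are irreducible \cite[III.1--2]{Vigb}.

Formula \eqref{formula} has two immediate consequences.
\begin{itemize}
\item[(G1)] The functions $\chi_x$ and $\chi_y$ agree on the $\ell$-regular
elements of $\cG$.
\item[(G2)] As $y$ runs over the $\ell$-regular elements of $X$ modulo $\Delta$,
the restrictions of the $\chi_y$ to the $\ell$-regular elements of $\cG$ are
linearly independent.
\end{itemize}
For (G2), restrict to the prime-to-$\ell$ part of $T$ and use the linear
independence of its characters.

\begin{lemm}\label{sc}
Let $x$ be primitive. The reduction $\sigma$ of $\chi_x$ is supercuspidal if and
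only if $y$ is primitive.
\end{lemm}

\begin{proof}
If $y$ is not primitive, then $\chi_y$ is orthogonal to all cuspidal characters,
so it is an integral combination of non-cuspidal irreducible characters. By
(G1), $\sigma$ occurs in the reduction of one of these. Hence it is not
supercuspidal.

If $y$ is primitive, the $\chi_{yz}$ for $z\in P$ are distinct cuspidal
characters. By \eqref{formula}, their sum is $|P|\chi_y$ on $\ell$-regular
elements and $0$ elsewhere. The sum of their central idempotents is therefore
\[
\frac{|P|\,\chi_y(1)}{|\cG|}\sum_{g\ \ell\text{-regular}}\chi_y(g^{-1})\,g,
\]
which lies in $\Zl[\cG]$ because $|P|=|T|_{(\ell)}$. This idempotent is the
identity on $\sigma$. By cuspidality it kills $\Zl[\cG/U]$, where $U$ is the
unipotent radical of any proper parabolic subgroup. It thus kills every
$\ell$-modular representation induced from that subgroup, since such a
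representation is generated by its $U$-fixed vectors. So $\sigma$ is a
subquotient of none of them.
\end{proof}

\section{Counting}

\subsection{The congruence invariant}
By (T1) and \S\ref{green}, the $\ell$-adic cuspidal inertial classes not killed
by $\K$ correspond bijectively to the orbits $[x]$ of primitive characters. We
call $[x]$ the \emph{parameter} of the class. Let $\rt$ be integral with
parameter $[x]$. Then $\K(\rt)$ has length $|[x]|/m'$, so (T2) reads
\begin{equation}\label{torsion}
q^{n(\rt)}=|\fe|^{|[x]|}.
\end{equation}
Put $w=(\Gamma_y:\Gamma_x)=|[x]|/|[y]|$. We check in \S\ref{second} that
$w=w(\rt)$.

\begin{prop}\label{key}
\begin{enumerate}
\item One has $w=a(\rt)\,|\Delta_y|$. Moreover, $w=1$ if and only if $\rt$ is
$\ell$-supercuspidal.
\item A cuspidal inertial class is congruent to that of $\rt$ if and only if it
has a parameter $[x']$ with $[y']=[y]$ and $\Gamma_{x'}=\Gamma_x$.
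\end{enumerate}
\end{prop}

\begin{proof}
Let $\Psi_{[y]}$ be the restriction of $\frac1{m'}\sum_{\eta\in[y]}\chi_\eta$ to
the $\ell$-regular elements. The character of $\K(\rt)$ is
$\frac1{m'}\sum_{\xi\in[x]}\chi_\xi$, and the map $[x]\to[y]$ has fibres of size
$w$. Applying $\K$ to \eqref{red} and using (G1), we obtain the equality of
Brauer characters
\begin{equation}\label{brauer}
a(\rt)\,\K(\rho)=\rl(\K(\rt))=w\,\Psi_{[y]}.
\end{equation}

(1) By \eqref{brauer} and (T1), $\K(\rho)$ is the sum of the distinct conjugates
of the reduction $\sigma$ of $\chi_x$. Their Brauer characters are the
$\chi_\eta$ for $\eta\in[y]$, and by (G2) each is given by exactly
$m'/|\Delta_y|$ values of $\eta$. So $\K(\rho)=|\Delta_y|\,\Psi_{[y]}$, whence
$w=a(\rt)|\Delta_y|$. By Lemma \ref{sc} and (T3), $\Delta_y$ is trivial if and
only if $\rho$ is supercuspidal.

(2) By (T1), $\K(\rho)$ is multiplicity free and determines the inertial class
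of $\rho$. The left side of \eqref{brauer} therefore determines, and is
determined by, the congruence class of $\rt$. In particular, a congruent class
is not killed by $\K$. By (G2), the right side determines, and is determined by,
the pair $([y],w)$. As $\Gamma$ is cyclic, this pair is equivalent to
$([y],\Gamma_x)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{first}
Choose $\K$ with $\K(\rt)\neq0$, and let $C$ be the subgroup of $P$ fixed by
$\Gamma_x$. By \eqref{torsion}, a generator of $\Gamma_x$ acts on $X$ as the
$q^{n(\rt)}$-th power, and $q^{n(\rt)}-1$ divides $|X|$. So $C$ is cyclic of
order $c(\rt)$. The cyclic group $W=\Gamma_y/\Gamma_x$, of order $w$, acts on it.

An orbit $[x']$ with $[y']=[y]$ has a representative $yz$ with $z\in P$, and $z$
is unique up to $\Gamma_y$. The stabilizer of $yz$ is $\Gamma_y\cap\Gamma_z$. It
equals $\Gamma_x$ exactly when $z$ lies in $C$ and has trivial stabilizer in
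$W$, and in that case $yz$ is primitive because $x$ is. By Proposition
\ref{key}(2),
\begin{equation}\label{free}
t(\rt)=\text{the number of free orbits of $W$ on $C$.}
\end{equation}
This number is $c(\rt)$ if $w=1$, and at most $c(\rt)/w<c(\rt)$ if $w>1$.
Proposition \ref{key}(1) completes the proof. \qed

\subsection{Proof of Theorem \ref{exact}}\label{second}
Write $n=n(\rt)$, which is a multiple of $w$ by \eqref{torsion}. The case $w=1$
is done, so assume $w>1$.

For a prime $r\mid w$, the subgroup of order $r$ of $W$ is generated by an
element acting as the $q^{n/r}$-th power. Its fixed points form the subgroup of
$C$ of order $c_r=(q^{n/r}-1)_{(\ell)}$. The points with nontrivial stabilizer
form the union of these subgroups, and the subgroups of $C$ are totally ordered.
Hence \eqref{free} gives
\[
tw=c-\max_r c_r .
\]
Since $t\geq1$, each $c_r$ is less than $c$. In particular $q^n\equiv1$ modulo
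$\ell$.

Put $v=q^{n/r}$, so that $c/c_r$ is the $\ell$-part of $1+v+\dots+v^{r-1}$.
\begin{itemize}
\item Suppose $r\neq\ell$. If $v\equiv1$ modulo $\ell$, this sum is prime to
$\ell$, contradicting $c_r<c$. So $c_r=1$.
\item Suppose $r=\ell$. Then $v\equiv v^\ell\equiv1$ modulo $\ell$. The sum has
$\ell$-part $\ell$, so that $c_r=c/\ell$, unless $\ell=2$ and $v\equiv3$ modulo
$4$. In that case $c_r=2$.
\end{itemize}
This is the formula of the theorem.

It remains to see that $w=w(\rt)$, that is, $k(\rho)=|\Delta_y|$. We quote two
further facts, not needed so far.
\begin{itemize}
\item[(T4)] Suppose that $\rho_1,\dots,\rho_k$ are cuspidal and that
$\K(\rho_1\times\dots\times\rho_k)\neq0$. Then this representation is isomorphic
to $\K_1(\rho_1)\times\dots\times\K_k(\rho_k)$, where the $\K_i$ are functors as
in \S\ref{types} for the blocks of the Levi subgroup \cite[\S5]{MSt}.
\item[(DJ)] Every $\ell$-modular cuspidal representation of $\cG$ is the
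reduction of some $\chi_x$ with $x$ primitive. Its supercuspidal support is
unique and has $|\Delta_y|$ terms (\cite{DJ,James}, \cite[III.2]{Vigb},
\cite[Th\'eor\`eme 2.5]{MSf}).
\end{itemize}
Write $\rho$ as a subquotient of a product of $k(\rho)$ supercuspidal
representations, and apply the exact functor $\K$. By (T4), (T1) and (T3), the
reduction of $\chi_x$ is a subquotient of a product of $k(\rho)$ supercuspidal
representations. So $k(\rho)=|\Delta_y|$ by (DJ). \qed

\section{Proof of Theorem \ref{lift}}

\begin{lemm}\label{orders}
Let $Q>1$ be an integer prime to $\ell$, of order $e$ modulo $\ell$. An integer
$w>1$ is the order of $Q$ modulo some power of $\ell$ if and only if
$w_{(\ell')}=e$.
\end{lemm}

\begin{proof}
The orders of $Q$ modulo $\ell,\ell^2,\dots$ start at $e$, which is prime to
$\ell$, and are unbounded. Each is $1$ or $\ell$ times the previous one.
\end{proof}

Choose $\K$ with $\K(\rho)\neq0$, and write $k=k(\rho)$, $s=s(\rho)$. By (DJ),
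$\K(\rho)$ contains the reduction of some $\chi_{x_1}$ with $x_1$ primitive. Let
$y$ be the $\ell$-regular part of $x_1$. Put $Q=|\fe|^{|[y]|}$, and let $e$ be
its order modulo $\ell$. By \S\ref{second} we have $|\Delta_y|=k$, so $\K(\rho)$
has length $k|[y]|/m'$. Then (T2) shows that $|\Gamma_y|=ks$ and that
$\varepsilon(\rho)$ is the order of $Q^k$ modulo $\ell$.

By \eqref{brauer} and Proposition \ref{key}(1), the required $\rt$ exists if and
only if there is a primitive $x=yz$, $z\in P$, with $(\Gamma_y:\Gamma_x)=ak$.
This index is the order of $Q$ modulo the order of $z$, and $|X|=Q^{ks}-1$. By
Lemma \ref{orders}, the index $ak$ is attained by some $z\in P$ if and only if
$a\mid s$ and $(ak)_{(\ell')}=e$. The subgroup $\Gamma_x$ of the cyclic group
$\Gamma_y$ then has order $s/a$. It meets $\Delta_y$ trivially, that is, $x$ is
primitive, if and only if $s/a$ is prime to $k$.

Finally, $k_{(\ell')}$ divides $e$. This is clear if $k=1$, and otherwise
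follows from the previous paragraph applied to $x_1$. Hence
$\varepsilon(\rho)=e/k_{(\ell')}$, and the condition $(ak)_{(\ell')}=e$ becomes
$a_{(\ell')}=\varepsilon(\rho)$. \qed

\section{Proof of Theorem \ref{count}}

Let $\Theta$ be an endo-class of degree $g$. We recall from \cite{BSS,MSt} that
$\GL_u(D)$ has cuspidal representations of endo-class $\Theta$ if and only if
$g\mid ud$. They are then exactly the cuspidal representations not killed by one
functor $\K$, for which
\[
|\fe|=q^{f(\Theta)},\qquad[\fd:\fe]=d'=d/\gcd(d,g),\qquad[\fk:\fe]=ud/g .
\]
Their level is that of $\Theta$. By Proposition \ref{key}(2), congruent classes
have the same endo-class, so we may fix $\Theta$, with $g\mid md$.

Identify the cyclic groups $X$ and $\fk^\times\subseteq\overline\fe{}^\times$.
Any such identification is $\Gamma$-equivariant. The primitive characters become
the $x\in\overline\fe{}^\times$ with $\mathrm{lcm}(\deg x,d')=ud/g$, degrees
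being taken over $\fe$. As $u$ runs over the divisors of $m$ with $g\mid ud$,
the integer $ud/g$ runs over the multiples of $d'$ dividing $md/g$. So each $x$
of degree dividing $md/g$ is primitive for exactly one $u$, which depends only
on $\deg x$, and no other $x$ occurs.

By Proposition \ref{key}(2), the congruence classes with endo-class $\Theta$ and
invariant $w$ therefore correspond to the orbits of those $\ell$-regular $y$ for
which $w\deg y$ divides $md/g$ and $\deg(yz)=w\deg y$ for some $z$ of
$\ell$-power order. If $w=1$, one can take $z=1$. If $w>1$, Lemma \ref{orders}
with $Q=|\fe|^{\deg y}$ says when $z$ exists. The number of these orbits is thus
$\mathbf y_\ell(q^{f(\Theta)},md/g,w)$, which is zero unless $g$ divides $md/w$.
Summing over $\Theta$ gives the theorem. \qed

\end{document}
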